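\documentclass[pre,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact semiclassical limit of the transmission through a driven barrier: kinematics without interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit $\hbar\to0$ of wave packet scattering off a rectangular barrier whose position oscillates harmonically. The limit is a kinematic random process, in which the particle either crosses or is reflected at each encounter with an edge. We prove that the driving removes all interference between the histories of this process, at every amplitude and frequency and without averaging over energy. This gives an exact expression for the limiting difference between the classical and quantum transmission coefficients. Its modulus, integrated over energy, never exceeds one third of the barrier height. On bounded energy ranges the integral decays at least as the inverse of the frequency. We also obtain the limiting transmission threshold in closed form. It is independent of the barrier width, lies strictly below the Newtonian threshold, and decreases monotonically with the frequency.
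\end{abstract}
\maketitle

\section{Introduction}

A rectangular barrier that oscillates laterally is one of the simplest open systems in which the correspondence between quantum and classical mechanics can be tested under driving. For fast driving, its quantum transmission has resonances that come from the time-averaged potential \cite{VOR,CHI}. Its classical dynamics includes trapping and chaotic scattering \cite{KOC}. Papachristou, Katifori, Diakonos, Constantoudis and Mavrommatis \cite{PAP} compared the two descriptions numerically. They found the best agreement at intermediate frequencies, and gave a qualitative account of the remaining difference in terms of orbits with several collisions. They also observed a minimum of the transmission threshold and the splitting of the packet into pulses. A related numerical comparison, which includes a semiclassical sum over Newtonian orbits, was later made for a smooth barrier of modulated height \cite{BYR}.

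To our knowledge, the limit $\hbar\to0$ of the driven rectangular barrier has not been determined. There are two obstacles. First, a sharp edge reflects a wave with a probability that does not depend on $\hbar$, so that rays split \cite{COA}. Second, split rays can recombine, and then amplitudes must be added instead of probabilities. For static interfaces, Miller \cite{MIL} derived the probabilistic splitting law under a hypothesis that excludes such interference. The theory of Jakobson, Safarov and Strohmaier \cite{JSS} has to allow for recombining rays, and it assumes that rays with infinitely many collisions in finite time are negligible. Recombination does occur for the static rectangular barrier. Its transmission coefficient at energy $E>V_0$ contains the factor $\sin^2[\alpha\sqrt{2m(E-V_0)}/\hbar]$, where $V_0$ is the height and $\alpha$ the width, and therefore has no limit. Such terms are usually removed by an energy average; see Ref.~\cite{ZHA} for a recent example with driving.

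Here we show that harmonic driving removes the interference by itself. We establish three results.
\begin{enumerate}
\item At every frequency, the quantum distribution of position and momentum converges to that of a ray-splitting process. The transmission coefficient converges too, at every energy if the barrier is narrower than twice the amplitude, as in Ref.~\cite{PAP}, and at almost every energy otherwise. The splitting law is the known one. What is new is the proof that distinct histories do not recombine, which rests on a transcendence theorem of Ax \cite{AX}.
\item The energy-integrated difference between the Newtonian and the limiting quantum transmission is at most $V_0/3$ for any driving. Slow driving nearly saturates this bound. Fast driving makes the difference small on every bounded energy range.
\item The limiting transmission threshold is given by an explicit formula at all frequencies. It has no minimum, and just above it the quantum particle is transmitted although every Newtonian orbit is reflected.
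\end{enumerate}

Section II defines the model and the process, and Sec.~III treats the kinematics of the split rays. The semiclassical limit is derived in Sec.~IV and compared with Newtonian mechanics in Sec.~V. Section VI deals with the threshold, and Sec.~VII contains our conclusions.

\section{Description of the model and of the ray-splitting process}

A particle of mass $m$ meets a barrier of height $V_0$ and width $\alpha$, displaced by $A\sin\omega t$. As in Ref.~\cite{PAP}, let $\omega_I=\sqrt{2V_0/(mA^2)}$. We measure length in units of $A$, time in units of $1/\omega$ and mass in units of $m$, and put
\begin{equation}
h=\frac{\hbar}{mA^2\omega},\qquad c=\frac{\omega_I}{\omega},\qquad a=\frac{\alpha}{A}.
\end{equation}
In these units $V_0=c^2/2$, and the wave function obeys
\begin{equation}
ih\,\partial_t\psi=-\frac{h^2}{2}\partial_x^2\psi+V(x-\sin t)\,\psi,\qquad \psi(0,x)=f(x)\,e^{ivx/h}.
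\label{sch}
\end{equation}
Here $V=V_0$ on $(0,a)$ and $V=0$ elsewhere, $v>0$ is the incident velocity, $E=v^2/2$, and $f\in L^2$ is any normalized envelope. A Gaussian $f$ gives the minimal uncertainty packet of Ref.~\cite{PAP}. We let $h\to0$ with $a$, $c$, $v$ and $f$ fixed. The transmitted probability at time $t$ is
\begin{equation}
T_Q(t)=\int_{1+a}^\infty|\psi(t,x)|^2dx ,
\end{equation}
and $T_Q^-$, $T_Q^+$ denote its lower and upper limits as $t\to\infty$.

The \emph{ray-splitting process} $(x(t),p(t))$ starts with velocity $v$ at a point $s$, called the label, which has density $|f(s)|^2$. The particle moves freely between the edges, which are at $\sin t$ and $\sin t+a$. At a collision, let $u$ and $w$ be the speeds relative to the edge on its outer and inner sides, so that $u^2=w^2+c^2$. A particle arriving from outside with $u<c$ is totally reflected. If $u>c$, a particle arriving from either side is reflected with probability
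\begin{equation}
R=\left(\frac{u-w}{u+w}\right)^2
\label{R}
\end{equation}
and crosses with probability $1-R$. Reflection reverses the relative velocity, and crossing preserves its sign. We call a contact \emph{singular} if it is tangential or if $u=c$. A sequence of choices between reflection and crossing is a \emph{history}. The Newtonian orbit is the history that crosses whenever it can.

Let $T_S$ and $R_S$ be the probabilities that the particle makes finitely many collisions and leaves to the right and to the left, respectively. Explicitly,
\begin{equation}
T_S=\int ds\,|f(s)|^2\sum_{\substack{\text{transmitted}\\ \text{histories of }s}}\ \prod_{\text{reflections}}R\prod_{\text{crossings}}(1-R),
\label{TS}
\end{equation}
with $R=1$ for total reflection. The probability that the Newtonian orbit leaves to the right is denoted by $T_C$.

\section{Kinematics of the split rays}

Let $t_j$ be the time of the $j$th collision and $v_j$ the velocity after it, with $v_0=v$. Free flight gives
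\begin{equation}
v_j\,(t_{j+1}-t_j)=\sin t_{j+1}-\sin t_j+d_j ,
\label{F}
\end{equation}
where $d_j\in\{0,\pm a\}$. At each collision one of the following holds:
\begin{align}
v_j&=2\cos t_j-v_{j-1},\label{C1}\\
(v_j-\cos t_j)^2&=(v_{j-1}-\cos t_j)^2\pm c^2.\label{C2}
\end{align}
The set of labels for which a given finite history occurs without singular contacts is open. On this set the $t_j$ and $v_j$ are analytic in $s$, by the implicit function theorem.

We use the following case of Ax's theorem \cite{AX}. If $y_1,\dots,y_n$ are analytic functions of one variable, linearly independent over $\mathbb Q$ modulo constants, then the field $\mathbb C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.

The next lemma does not require the times to increase. We will also apply it to paths that run partly backward in time.

\begin{lemma}\label{L1}
Let $v_0>0$ be constant. Let $t_1,\dots,t_n$ and $v_1,\dots,v_{n-1}$ be analytic functions on an interval, with $t_1$ nonconstant and $t_{j+1}\not\equiv t_j$. Suppose that for each $j<n$ they satisfy (\ref{F}) and one of (\ref{C1}), (\ref{C2}). Then $t_1,e^{it_1},\dots,e^{it_n}$ are algebraically independent over $\mathbb C$. If a further analytic function $v_n$ satisfies (\ref{C1}) or (\ref{C2}) with $j=n$, then $v_n$ is not constant.
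\end{lemma}

\begin{proof}
Put $z_k=e^{it_k}$. Let $K_j$ be the field of meromorphic functions on the interval that are algebraic over $\mathbb C(z_1,\dots,z_j)$, with $K_0=\mathbb C$. The collision laws give $v_j\in K_j$. They can also be solved for $\cos t_j$ as a rational function of $v_{j-1}$ and $v_j$; in case (\ref{C2}) this uses $v_j\not\equiv v_{j-1}$, which holds because $c\ne0$. Hence $v_j\notin K_{j-1}$ whenever $z_1,\dots,z_j$ are algebraically independent. The last assertion therefore follows from the first.

We prove the first assertion by induction. The functions $t_1$ and $z_1$ are independent because $t_1$ is nonconstant. Suppose that $t_1,z_1,\dots,z_j$ are independent and that $j<n$. Then $v_1,\dots,v_j$ are nonconstant, so (\ref{F}) gives $t_{k+1}-t_k\in K_{k+1}$ for $k\le j$. Thus $t_1,\dots,t_{j+1}$ all lie in $K_{j+1}(t_1)$. By Ax's theorem, the induction step is complete once we show that these times are linearly independent over $\mathbb Q$ modulo constants.

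A linear relation among $t_1,\dots,t_j$ would give a multiplicative relation among $z_1,\dots,z_j$. So we need only exclude
\begin{equation}
t_{j+1}=\sum_{k\le j}q_kt_k+\text{const},\qquad q_k\in\mathbb Q .
\label{lin}
\end{equation}
Assume (\ref{lin}), and write $q=q_j$ and $z=z_j$. Then $z_{j+1}=\zeta z^q$ with $\zeta\in K_{j-1}$, where $z^q=e^{iqt_j}$. It follows that $K_{j+1}=K_j$, so all differences of the times lie in $K_j$. Since $t_1\notin K_j$, this forces $\sum q_k=1$. Using (\ref{F}) for the preceding flight, we obtain
\begin{equation}
t_{j+1}-t_j=r\sin t_j+B,\qquad r=\frac{q-1}{v_{j-1}},\qquad B\in K_{j-1}.
\end{equation}
For $j=1$ this holds with $q=1$ and $r=0$. Equation (\ref{F}) now reads
\begin{equation}
v_j\,(r\sin t_j+B)=\frac{\zeta z^q-\zeta^{-1}z^{-q}}{2i}-\sin t_j+d_j .
\label{key}
\end{equation}
Let $N$ be the denominator of $q$ and $Y=e^{it_j/N}$, which is transcendental over $K_{j-1}$. The bracket on the left of (\ref{key}) is not identically zero, so $v_j\in K_{j-1}(Y)$.

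Suppose that (\ref{C2}) holds. Then $(\cos t_j-b_+)(\cos t_j-b_-)$ is a square in $K_{j-1}(Y)$, where $b_\pm\in K_{j-1}$ are distinct and have mean $v_{j-1}$. The two factors have no common zero in $Y$. Each has only simple zeros unless the corresponding $b$ equals $\pm1$. Hence $\{b_+,b_-\}=\{1,-1\}$ and $v_{j-1}\equiv0$, which is false.

Suppose that (\ref{C1}) holds. Then (\ref{key}) becomes the identity in $Y$
\begin{equation}
r\sin2t_j+2B\cos t_j+(2-q)\sin t_j-Bv_{j-1}-d_j=\frac{\zeta z^q-\zeta^{-1}z^{-q}}{2i}.
\end{equation}
If $q=1$, then $r=0$, and the coefficients of $z^{\pm1}$ give $\zeta=1+2iB$ and $\zeta^{-1}=1-2iB$. Thus $B=0$ and $t_{j+1}\equiv t_j$, which is excluded. If $q\neq1$, then $j\ge2$ and $r\ne0$. The coefficients of $z^{\pm2}$ give $q=\pm2$ and $r^2=1$. Hence $v_{j-1}$ is constant, again a contradiction.
\end{proof}

We call a label $s\neq0,a$ \emph{regular} if none of its histories has a singular contact or a flight with zero velocity.

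\begin{lemma}\label{L2}
All but countably many labels are regular. The tree of histories of a regular label is finite up to any given time.
\end{lemma}

\begin{proof}
There are countably many finite histories, so we may fix one, of length $n$. The velocity $v_n$ has isolated zeros by Lemma \ref{L1}. If the next contact is transversal, then $t_{n+1}$ is locally analytic. The equation $(v_n-\cos t_{n+1})^2=c^2$ cannot hold identically, by Lemma \ref{L1}, so its solutions are isolated.

Now consider a tangential next contact. For $n=0$ we note that only countably many lines of slope $v$ are tangent to an edge. For $n\ge1$ we discard the isolated labels with $|v_n|=1$. The time of tangency is then one of the analytic functions $\pm\arccos v_n+2\pi k$. If one of them satisfied (\ref{F}) for uncountably many labels, it would do so on an interval. Taking it as $t_{n+1}$, the relation $\cos t_{n+1}=v_n$ would contradict Lemma \ref{L1}. This proves the first statement.

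By K\"onig's lemma, the second statement follows if the collisions of a single history cannot accumulate at a finite time $t_\infty$. Suppose that they do. The coordinate $y=x-\sin t$ satisfies $\ddot y=\sin t$ in flight. The quantity $\sqrt{\dot y^2+2V(y)}$ is continuous at collisions and has derivative at most $1$ in modulus. So the speed is bounded, and all late collisions involve the same edge.

Just before $t_\infty$, the function $\Gamma=|\sin t|$ is positive and monotone. A flight can return to the edge only on the side where the acceleration points toward the edge. All late collisions are therefore reflections on that side, and the distance $\ell$ from the edge obeys $\ddot\ell=-\Gamma$. If $\Gamma$ increases, then $\dot\ell^2/2+\Gamma\ell$ is nondecreasing. If $\Gamma$ decreases, then $\dot\ell^2/(2\Gamma)+\ell$ is nondecreasing. In both cases the maxima of $\ell$ on successive flights are bounded away from zero. This is impossible, since the speed is bounded and the flight times tend to zero.
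\end{proof}

\begin{lemma}\label{L3}
(a) No history of a regular label ends with infinitely many consecutive reflections at one edge.

(b) $T_S+R_S=1$ for every $v$ if $a<2$, and for almost every $v$ if $a\ge2$.
\end{lemma}

\begin{proof}
(a) By symmetry, let the particle be to the left of an edge at $\sin t$. The collision times would tend to infinity, and each reflection lowers the velocity. If the velocity ever becomes negative, the particle leaves the range of the edge. Otherwise $x(t)$ increases strictly. Since $x\le-1$ at every minimum of $\sin t$, we then have $x<-1$ throughout, and there is no collision.

(b) After an exit from the barrier, say to the left, the velocity is below $1$. A further collision requires a velocity above $-1$, so it has $u<2$, and a reflection lowers the velocity by $2u$. A particle that stays outside thus has at most $1+1/c$ collisions with $u>c$, each with $u<2$. The probability of never reentering is therefore bounded below by a positive constant. Hence there are almost surely finitely many exits. By (a), a particle that ends outside escapes.

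It remains to consider histories that end with infinitely many internal reflections. Each label has countably many of these. Since $1-R\ge w/(w+c)$, such a history has probability zero unless $\sum_k w_k<\infty$. In that case the velocity, which jumps by $2w_k$, converges. Its limit is zero because the particle stays in a bounded region. But a particle inside the barrier has $x\ge1$ when $\sin t=1$, and $x\le a-1$ half a period later. For $a<2$ this is a contradiction.

For any $a$, the map between successive internal reflections is injective and preserves the Liouville flux $w\,dw\,dt$, with $t$ taken modulo $2\pi$. The states whose forward orbit has $w_k<1$ for all $k$ and $w_k\to0$ form a forward invariant set of finite measure. This set is null by Poincar\'e's recurrence theorem. Finite histories are locally area preserving maps of $(s,v)$, so almost no pair $(s,v)$ leads to it. Fubini's theorem completes the proof.
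\end{proof}

\section{Semiclassical limit of the transmission coefficient}

Let $\hat p=-ih\partial_x$, and let $\mathbb E$ denote the expectation in the ray-splitting process.

\begin{theorem}\label{T1}
Let $a,c,v>0$. For every $\tau\ge0$, every bounded measurable $\eta$, and every smooth $\chi$ that is bounded together with its derivatives,
\begin{equation}
\lim_{h\to0}\langle\psi(\tau),\eta(x)\chi(\hat p)\psi(\tau)\rangle=\mathbb E\,[\eta(x(\tau))\chi(p(\tau))].
\label{wig}
\end{equation}
Moreover,
\begin{equation}
T_S\le\liminf_{h\to0}T_Q^-\le\limsup_{h\to0}T_Q^+\le1-R_S .
\label{sand}
\end{equation}
In particular, $T_Q^\pm\to T_S$ at every energy if $\alpha<2A$, and at almost every energy if $\alpha\ge2A$.
\end{theorem}

We first build the wave function out of WKB waves, one for each history. We then show that these waves are asymptotically orthogonal, and finally pass to infinite time.

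The propagator $U$ of (\ref{sch}) is unitary. By Duhamel's formula, a function that solves (\ref{sch}) up to a residual $\varrho(t)$ differs in $L^2$ from the exact solution with the same initial value by at most $h^{-1}\int\|\varrho\|dt$. We write $U_0$ for the free propagator.

\subsection{Decomposition into beams}

Fix $\tau>0$. We call a regular label \emph{good} if all its histories up to time $\tau$ satisfy
\begin{equation}
t_j\neq\tau,\qquad \frac{dt_j}{ds}\ne0,\qquad \frac{\partial x(\tau)}{\partial s}\neq0 .
\label{good}
\end{equation}
Only countably many labels fail to be good. For the first two conditions this holds because the $t_j$ are nonconstant, by Lemma \ref{L1}. For the third, suppose that $x(\tau)=\sin t_n+\text{const}+v_n(\tau-t_n)$ were constant on an interval. Then $t_n$, and hence $t_1$, would lie in $K_n$, contrary to the same lemma. The case $n=0$ is trivial.

By Lemma \ref{L2}, all labels near a good one have the same finite tree of histories up to time $\tau$. Both sides of (\ref{wig}) are continuous in $f\in L^2$, uniformly in $h$. We may therefore take $f$ to be a finite sum of smooth functions supported in disjoint intervals. Each interval can be taken as small as we need, and such that the tree is constant and (\ref{good}) holds on it.

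Consider the rays of one such interval and one history, at a time when $\partial_sx\ne0$. A \emph{beam} is a function
\begin{equation}
W(x)=b(x)e^{iS(x)/h},\qquad b(x(s))=g(s)\,|\partial_sx|^{-1/2},\qquad S'(x(s))=p(s),
\end{equation}
where $g$ is smooth, compactly supported and independent of $h$. Its squared norm is $\int|g|^2ds$. The initial state is a sum of beams with $g=f$ on each interval.

Along a line of velocity $p$ that meets an edge at time $t_j$, one has $\partial_sx=(\cos t_j-p)\,dt_j/ds$ at that time. By (\ref{good}), the incident, reflected and crossing families thus have no caustic near a collision. We enclose each collision in a short time window with this property. The interval of labels is taken so small that all its rays collide in the interior of the window.

\emph{Flights.} Between windows the rays stay at a positive distance from the edges, in a region of constant potential. Up to the phase due to this potential, we approximate the solution after a time $t$ by
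\begin{equation}
U_0(t)W(x)=(2\pi iht)^{-1/2}\int e^{i[(x-x')^2/2t+S(x')]/h}\,b(x')\,dx' .
\end{equation}
The phase has derivative $[x'+tS'(x')-x]/t$. At a distance $\ell\ge\ell_0>0$ from the rays, $N$ integrations by parts bound $U_0(t)W$ by $C_N(ht)^{N-1/2}\ell^{-N}$. The residual is therefore smaller than any power of $h$, even if the rays pass through a caustic. At the end of the flight $\partial_sx\neq0$. The stationary phase formula then gives a beam with the same $|g|$, with error $O(h)$.

\emph{Collisions.} Let $y$ now be the signed distance from the edge. Suppose that the rays arrive from $y<0$, the other case being symmetric. Let $k(t)$ be their relative speed at the edge and $k'(t)$ the relative speed after crossing.

Each of the three ray families defines a wave $b_\nu e^{iS_\nu/h}$, $\nu={\rm in},{\rm r},{\rm c}$. Here $S_\nu$ solves the Hamilton--Jacobi equation and $b_\nu$ the transport equation in the appropriate constant potential $V_\nu$. The residual of each wave is $O(h^2)$. We keep the first two waves in $y<0$ and the third in $y>0$. Along the edge,
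\begin{equation}
\frac{dS_\nu}{dt}=\tfrac12\cos^2t-\tfrac12(\partial_xS_\nu-\cos t)^2-V_\nu .
\label{edge}
\end{equation}
By the collision law this is the same for all three waves, so they can be given a common phase $S_0(t)$ on the edge. There we prescribe
\begin{equation}
b_{\rm r}=\rho\,b_{\rm in},\qquad b_{\rm c}=(1+\rho)\,b_{\rm in},\qquad\rho=\frac{k-k'}{k+k'} .
\label{fres}
\end{equation}
The resulting function is continuous, and the terms of order $1/h$ in the jump of its $x$ derivative cancel.

For total reflection we put $k'=i\sqrt{c^2-k^2}$ in (\ref{fres}) and replace the third wave by
\begin{equation}
b_{\rm c}(t)\exp\{i[S_0(t)+y(\cos t+k'(t))]/h\},\qquad y>0 .
\end{equation}
By (\ref{edge}), its residual is $O(h+y)e^{-|k'|y/h}$, which is $O(h^{3/2})$ in $L^2$.

In either case the derivative retains a jump $J(t)e^{iS_0/h}$, where $J$ is smooth, independent of $h$, and zero near the ends of the window. We cancel it by adding $-J(t)e^{iS_0/h}\,y\,e^{-y/h}$ in $y>0$. This term and its residual are also $O(h^{3/2})$ in $L^2$. The corrected function is $C^1$ across the edge, so its residual contains no delta function.

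Duhamel's formula now shows that the incident beam turns into the outgoing beams with error $O(h^{1/2})$. Conservation of flux along the rays gives
\begin{equation}
|g_{\rm r}|^2=|\rho|^2|g|^2,\qquad|g_{\rm c}|^2=\frac{k'}{k}(1+\rho)^2|g|^2=(1-\rho^2)|g|^2 .
\end{equation}
The second beam is absent for total reflection, where $|\rho|=1$. Otherwise $\rho^2=R$.

After finitely many such steps we obtain
\begin{equation}
\psi(\tau)=\sum_\beta W_\beta+O(h^{1/2}),
\label{sum}
\end{equation}
where $\beta$ runs over the pairs formed by an interval and a history. The weight $|g_\beta(s)|^2$ is $|f(s)|^2$ times the probability of the history.

\subsection{Absence of interference}

We claim that two different beams in (\ref{sum}) satisfy $S_\beta'(x)\neq S_{\beta'}'(x)$ at almost every point of their overlap. Both velocities are analytic in $x$. If the claim failed, the two families would therefore have the same position and velocity at time $\tau$ for a whole interval of $x$.

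Follow the common ray backward. It determines the last collision, and the choice made there determines the preceding flight. If the choices always agreed, we would reach the same label with the same history, contrary to $\beta\ne\beta'$. So there is a common collision at which one history is reflected and the other crosses. The two incoming rays arrive from opposite sides of the edge, and their velocities are related by (\ref{C2}).

Now list the collisions of the first history up to and including this one. Continue the list with the earlier collisions of the second history, in reverse order. Equations (\ref{F})--(\ref{C2}) keep their form under this reversal, so the list satisfies the hypotheses of Lemma \ref{L1}, with $x$ as the variable. Its last velocity is the initial velocity of the second history, which is the constant $v$. This contradicts Lemma \ref{L1} and proves the claim.

By stationary phase, $\chi(\hat p)W_\beta=\chi(S_\beta')W_\beta+O(h)$. The cross terms on the left of (\ref{wig}) are thus, up to $O(h)$, integrals of a fixed integrable function against $e^{i(S_\beta-S_{\beta'})/h}$. They tend to zero by the Riemann--Lebesgue lemma, applied on each interval where $S_\beta-S_{\beta'}$ is monotone. The diagonal terms add up to the right side of (\ref{wig}).

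\subsection{The limit of long times}

Let $\Pi=\chi(\hat p)\eta(x)$, where $\eta$ and $\chi$ are smooth, take values in $[0,1]$, and have compact supports in $x>1+a$ and $p>0$, respectively. The kernel of $U_0(t)\Pi$ is
\begin{equation}
\frac{\eta(x')}{2\pi h}\int e^{i[(x-x')p-tp^2/2]/h}\chi(p)\,dp .
\end{equation}
For $x\le1+a$ and $t\ge0$, the derivative of the phase has modulus at least a constant times $1+t+|x|$. Integration by parts gives
\begin{equation}
\|\mathbf 1_{x\le1+a}U_0(t)\Pi\|=O\big(h^2(1+t)^{-2}\big).
\end{equation}
The potential vanishes in $x>1+a$. By Duhamel's formula, $U(t,\tau)\Pi\psi(\tau)$ therefore lies in $x>1+a$ up to an error $O(h)$, uniformly in $t\ge\tau$. Unitarity and the Cauchy--Schwarz inequality give
\begin{equation}
\sqrt{T_Q(t)}\;\|\Pi\psi(\tau)\|\ge|\langle\psi(\tau),\Pi\psi(\tau)\rangle|-O(h),\qquad t\ge\tau .
\end{equation}
By the preceding subsection, the scalar product tends to $\mathbb E[\eta\chi]$, and $\|\Pi\psi(\tau)\|^2$ tends to $\mathbb E[\eta^2\chi^2]\le\mathbb E[\eta\chi]$. Hence $\liminf_{h\to0}T_Q^-\ge\mathbb E[\eta\chi]$. For any $\delta>0$, a large $\tau$ and suitable cutoffs make the right side exceed $T_S-\delta$. This is the first inequality in (\ref{sand}). The same argument in the region $x<-1$, $p<0$ gives the last one. Together with Lemma \ref{L3}, this proves Theorem \ref{T1}. \hfill$\square$

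Equation (\ref{wig}) also determines the limiting profile and velocity distribution of the pulse trains seen in Ref.~\cite{PAP}. Labels $s<-1$ and $s-2\pi v$ generate the same process with a delay of one period. Where the envelope is flat, successive pulses therefore have the same limiting velocity distribution.

\section{Comparison of the classical and quantum transmission}

A long incoming packet samples the phase of the barrier uniformly. From now on we take $|f|^2$ uniform on an interval of length $2\pi v$ to the left of $x=-1$, and regard $T_S$ and $T_C$ as functions of $E$. By Theorem \ref{T1}, the difference $\Delta T=T_C-T_Q$ studied in Ref.~\cite{PAP} tends to $T_C-T_S$. We measure its size by
\begin{equation}
\mathcal D(E_1)=\int_0^{E_1}|T_C-T_S|\,dE .
\end{equation}

\begin{theorem}\label{T2}
For all $A$, $\omega$ and $\alpha$,
\begin{equation}
\mathcal D(\infty)\le\frac{V_0}{3},\qquad
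\mathcal D(E_1)\le C\,V_0\,\frac{\omega_I}{\omega}\left(1+\sqrt{E_1/V_0}\right),
\label{bounds}
\end{equation}
where $C$ is an absolute constant. For slow driving, with the other physical parameters fixed,
\begin{equation}
\liminf_{\omega\to0}\mathcal D(\infty)\ge\frac{\pi-2}{4}\,V_0\simeq0.285\,V_0 .
\label{slow}
\end{equation}
\end{theorem}

\emph{The uniform bound.} The process follows the Newtonian orbit until it is first reflected at a collision with $u>c$. Hence $|T_C-T_S|$ is at most the phase average of $\sum R$, summed over the crossings of the Newtonian orbit.

Describe a collision by its phase $t$, by $\epsilon=u^2/2$, and by its type. There are two types for $\epsilon<V_0$, one for each edge. There are four for $\epsilon>V_0$, given by the edge and the direction. The Liouville flux through a moving edge is $d\epsilon\,dt$, and that of the incoming particles is $dE\,dt$. The Newtonian dynamics is invertible and preserves this flux, so each collision state is visited at most once by incoming orbits.

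The symmetry $x\to a-x$, $t\to t+\pi$ exchanges orbits coming from the left with those coming from the right. For any $\Phi(\epsilon,t)\ge0$ of period $\pi$ in $t$, orbits from the left thus account for at most half of the total:
\begin{equation}
\int_0^\infty dE\,\Big\langle\sum_{\rm collisions}\Phi\Big\rangle\le\int_0^{2\pi}\frac{dt}{2\pi}\left[\int_0^{V_0}\Phi\,d\epsilon+2\int_{V_0}^\infty\Phi\,d\epsilon\right].
\label{liou}
\end{equation}
Here $\langle\cdot\rangle$ is the average over the incoming phase. With $u=c\cosh\xi$ we have $R=e^{-4\xi}$ and $d\epsilon=V_0\sinh2\xi\,d\xi$. Therefore
\begin{equation}
\int_{V_0}^\infty R\,d\epsilon=\frac{V_0}{6},\qquad\int_{V_0}^\infty R\,u\,d\epsilon=\frac{26}{105}\,cV_0 .
\label{mom}
\end{equation}
Taking $\Phi=R$ for $\epsilon>V_0$ and $\Phi=0$ otherwise gives the first bound in (\ref{bounds}).

\emph{Slow driving.} As $\omega\to0$ at a fixed physical energy $E>V_0$, any fixed number of initial collisions approach those of the static barrier. A particle that leaves the barrier is too fast to be caught again. Hence $T_C\to1$, while
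\begin{equation}
T_S\to(1-R)^2\sum_{k\ge0}R^{2k}=\frac{1-R}{1+R}=\tanh2\xi,\qquad E=V_0\cosh^2\xi .
\end{equation}
Since $\int_0^\infty(1-\tanh2\xi)\sinh2\xi\,d\xi=(\pi-2)/4$, Fatou's lemma gives (\ref{slow}).

\emph{Fast driving.} Let $P=c\max(K,\sqrt{E_1/V_0})$, where $K\geq1$ is an absolute constant to be fixed below. All incident speeds under consideration are at most $P$. We must show that $\mathcal D(E_1)=O(PV_0)$. By the uniform bound, we may assume $P\le1$.

The fraction of phases with $|\cos t|\le b$ is at most $b$. We discard the orbits that undergo a total reflection at a phase with $|\cos t|\le2P+c$. By (\ref{liou}), they contribute at most $(2P+c)V_0$.

We claim that every remaining orbit has $|p|\le2P$ at all times. Otherwise, let $t''$ be the first collision after which $|p|>2P$. All collisions up to $t''$ are crossings, since a total reflection with incoming $|p|\le2P$ has $|\cos t|\le2P+c$. Each changes $p$ by
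\begin{equation}
|\Delta p|=u-w\le\min(c,\,c^2/u).
\end{equation}
Let $t'\le t''$ be the last of these collisions with incoming $|p|\le P$. Between $t'$ and $t''$ the particle moves in one direction with speed above $P$. The collisions in $[t',t'']$ change its speed by more than $P$ in total.

We count those collisions that have $|\cos t|\le b$. For them $1-|\sin t|\le b^2$, so each edge lies in one of two intervals of length $b^2$. The particle traverses such an interval in a time at most $b^2/P$. On a half period $[k\pi,(k+1)\pi]$, the relative velocity changes sign at most once, so each edge is crossed at most twice. The number in question is therefore at most $8[b^2/(\pi P)+2]$.

The collisions with $|\cos t|\le4P$ thus change $p$ by $O(c)$ in total. Those with $b<|\cos t|\le2b$, where $b=4P\,2^k<1$ and $k\ge0$, have $u\ge b/2$. They change $p$ by $O(c^2b/P+c^2/b)$, and the sum over $k$ is $O(c^2/P)$. The total change is at most an absolute constant times $c$. Choosing $K$ larger than this constant gives a contradiction and proves the claim.

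Every crossing of a remaining orbit now satisfies $|\cos t|\le2P+u$. By (\ref{liou}) and (\ref{mom}), these orbits contribute at most
\begin{equation}
2\int_{V_0}^\infty R\,(2P+u)\,d\epsilon=O(PV_0).
\end{equation}
This completes the proof of Theorem \ref{T2}. \hfill$\square$

The improvement of the agreement with increasing frequency, observed in Ref.~\cite{PAP}, thus has an exact counterpart in the limit. The renewed disagreement at high frequency does not: on a bounded energy range, $\mathcal D$ tends to zero. This is consistent with its attribution to resonances at finite $\hbar$ \cite{VOR,PAP}.

\section{Transmission threshold}

Let $2\lambda_0\simeq4.493$ be the first positive root of $\tan z=z$, and let $\omega_0=\omega_I/(1-\cos2\lambda_0)\simeq0.82\,\omega_I$. For $\omega\le\omega_0$ we define
\begin{equation}
E_*=V_0\,(1-\omega/\omega_I)^2 .
\label{low}
\end{equation}
For $\omega\ge\omega_0$ we define $E_*$ parametrically by
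\begin{equation}
E_*=\frac{V_0}{4D^2},\qquad\frac{\omega}{\omega_I}=\frac{\sqrt{\lambda^2+D^2}}{2D\sin\lambda},\qquad D=1-\lambda\cot\lambda,\qquad\lambda_0\le\lambda<\pi .
\label{high}
\end{equation}
Equation (\ref{low}) is the elementary condition for entering the barrier, which appears in Ref.~\cite{PAP}. That work also points out that some phases of the barrier are inaccessible to slow particles. Equation (\ref{high}) accounts for this effect exactly.

\begin{theorem}\label{T3}
For every width $\alpha$, one has $T_Q^+\to0$ as $h\to0$ if $E\le E_*$, and $\liminf_{h\to0}T_Q^->0$ if $E>E_*$. The function $E_*(\omega)$ is strictly decreasing, and
\begin{equation}
E_*\sim\frac{V_0}{16\pi^2}\left(\frac{\omega_I}{\omega}\right)^2\qquad(\omega\to\infty).
\label{asym}
\end{equation}
At every frequency there is an interval of energies immediately above $E_*$ on which $T_C=0$.
\end{theorem}

\emph{The condition for transmission.} Put $F(t)=vt-\sin t$. We call $t$ \emph{accessible} if $F(t)\ge F(t')$ for all $t'\le t$. The incoming ray $x=s+vt$ first meets the barrier when $F$ first reaches $-s$. Up to endpoints, the first collisions therefore fill out the accessible phases. Define
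\begin{equation}
G(v)=\max_{t\ \rm accessible}(v-\cos t).
\end{equation}
As long as the particle has not entered the barrier, its velocity is at most $v$, so $vt-x(t)$ is nondecreasing. At any collision in this stage, and for all $t'\le t$,
\begin{equation}
F(t)=vt-x(t)\ge vt'-x(t')\ge F(t').
\end{equation}
Repeated collisions thus also occur at accessible phases, and they have $u\le G(v)$. If $G(v)\le c$, no regular label enters the barrier, and $R_S=1$ by Lemma \ref{L3}(a).

If $G(v)>c$, a set of labels of positive measure can enter at the first collision. Consider the history that is reflected at the left edge whenever it returns there, crosses the right edge on reaching it, and is reflected at every later collision. By Lemma \ref{L3}(a) it reaches the right edge and then escapes to the right, after finitely many collisions in all. It has positive probability, so $T_S>0$. In view of (\ref{sand}), the threshold is determined by $G(v)=c$.

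\emph{Evaluation of $G$.} For $v\ge1$ all phases are accessible and $G=v+1$. For $v=\cos\gamma<1$, with $0<\gamma<\pi/2$, the function $F$ has a local maximum at $-\gamma$. The accessible phases form the interval $[\theta,2\pi-\gamma]$, where $\theta\in(\gamma,2\pi-\gamma)$ solves $F(\theta)=F(-\gamma)$, that is,
\begin{equation}
v(\theta+\gamma)=\sin\theta+\sin\gamma .
\label{shadow}
\end{equation}
Differentiation gives $d\theta/dv=-(\theta+\gamma)/(v-\cos\theta)<0$. Also $\theta\to3\pi/2$ as $v\to0$. We have $G=v+1$ if $\theta\le\pi$, and $G=v-\cos\theta$ if $\pi\le\theta<3\pi/2$. Hence $G$ increases continuously and strictly from $0$ to $\infty$. In the first case, $G=c$ gives (\ref{low}).

In the second case, put $\lambda=(\theta+\gamma)/2$ and $\mu=(\theta-\gamma)/2$. Then (\ref{shadow}) and the formula for $G$ become
\begin{equation}
v=\cos(\lambda-\mu)=\frac{\sin\lambda\cos\mu}{\lambda},\qquad G=2\sin\lambda\sin\mu .
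\end{equation}
It follows that $\tan\mu=D/\lambda$ and $v/G=1/(2D)$. Setting $G=c=\omega_I/\omega$ and using $E/V_0=v^2/c^2$, we obtain (\ref{high}). The two cases meet at $\theta=\lambda+\mu=\pi$, which is equivalent to $\tan2\lambda=2\lambda$.

As $\omega$ grows, the solution $v$ of $G(v)=c$ decreases. Then $\lambda$ and $D$ increase, so $E_*$ decreases. Finally, $\lambda\to\pi$ gives $D\sim\pi/(\pi-\lambda)$ and $\omega/\omega_I\sim1/[2(\pi-\lambda)]$, which yields (\ref{asym}).

\emph{Newtonian orbits near the threshold.} Let $v$ decrease to its threshold value. All phases at which a particle can first enter tend to the unique maximizer $\theta_*\in[\pi,3\pi/2)$ in the definition of $G$. The relative speed $w$ after entry tends to zero uniformly.

Inside the barrier, $y=x-\sin t$ obeys $\ddot y=\sin t$, which is negative on $(\theta_*,3\pi/2)$. For $v$ close enough to the threshold, the particle therefore returns to the left edge before reaching the depth $a$. It does so at a phase in $(\pi,3\pi/2)$, since $\ddot y>0$ just before the phase $\pi$.

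The Newtonian particle crosses there, and its velocity is then less than that of the edge. A tangent to $\sin t$ at a phase in $(\pi,3\pi/2)$ stays below $\sin t$ at all later times. The particle thus never returns, and $T_C=0$. This proves Theorem \ref{T3}. \hfill$\square$

Transmission in this last interval of energies is not tunneling, since its probability stays positive as $\hbar\to0$. The particle is held inside the barrier by reflections at the left edge until it is pushed across.

The threshold of Ref.~\cite{PAP} is the energy at which the transmission first reaches $10^{-3}$, at fixed $\hbar$. Theorem \ref{T3} does not contradict the minimum found for that quantity. It shows that the minimum is absent for the actual onset of transmission in the semiclassical limit.

\section{Conclusions}

The harmonically driven rectangular barrier has a semiclassical limit at fixed energy, although the static barrier has none. The limit is the sum of probabilities (\ref{TS}), and its only ingredients are the collision kinematics and the reflection probability (\ref{R}). Interference disappears because the phases of successive collisions are algebraically independent, which prevents distinct histories from recombining.

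This replaces the numerical comparison of Ref.~\cite{PAP} by exact statements in the limit $\hbar\to0$. The integrated error of Newtonian mechanics is at most $V_0/3$, and on bounded energy ranges it decays at least as $1/\omega$. The onset of quantum transmission is given by (\ref{low}) and (\ref{high}), and always lies below the Newtonian onset.

The results are asymptotic and rely on the edges being sharp. We have not obtained a rate of convergence for $T_Q$, so we make no claim about the accuracy of (\ref{TS}) at a given value of $h$, such as $h=1/12$ for the intermediate frequency used in Ref.~\cite{PAP}. The frequency dependence of a threshold defined by a fixed positive transmission level also remains open.

\end{document}
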